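\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\dkl}{d_{K|L}}
\newcommand{\nkl}{\mathbf{n}_{KL}}
\newcommand{\ul}{u^l_{h,N}}
\newcommand{\ur}{u^r_{h,N}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\title{Convergence and sharp rates of a finite-volume scheme for a heat equation with a multiplicative non-Lipschitz noise}
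\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the semi-implicit two-point flux approximation (TPFA) of a heat equation with a multiplicative It\^o noise. We replace the Lipschitz condition on the noise coefficient by the Yamada--Watanabe condition, which is the weakest possible condition on its modulus of continuity. The scheme converges in mean square, uniformly in time, on arbitrary admissible meshes, and we determine its worst-case $L^1$-error. For a $\gamma$-H\"older coefficient this error is of order $(h+\sqrt\tau)^{2\gamma-1}$, and it is logarithmic for $\gamma=\frac12$. If the coefficient does not depend on the space variable, the order in $h$ can be much better: on Cartesian meshes it is exactly $\gamma$, for every $\gamma\in[\frac12,1)$.
\end{abstract}

\section{Introduction}

Let $\Lambda\subset\re^d$, $d\ge2$, be a bounded, connected, open polytope with Lipschitz boundary, assumed to be convex if $d\ge4$. Let $W$ be a real Brownian motion on a filtered probability space $(\Omega,\mathcal A,(\F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions. Given $T>0$, we study the problem
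\begin{equation}\label{eq}
\begin{aligned}
du-\Delta u\,dt&=g(x,u)\,dW&&\text{in }\Omega\times(0,T)\times\Lambda,\\
u(0,\cdot)&=u_0&&\text{in }\Omega\times\Lambda,\\
\nabla u\cdot\mathbf n&=0&&\text{on }\Omega\times(0,T)\times\partial\Lambda.
\end{aligned}
\end{equation}
We fix a \emph{modulus} $\rho$, that is, a continuous, concave, nondecreasing function on $[0,\infty)$ which vanishes at $0$ and only there. Our hypotheses are:
\begin{itemize}
\item[$H_1$:] $u_0\in L^2(\Omega;L^2(\Lambda))$ is $\F_0$-measurable.
\item[$H_2$:] $|g(x,a)-g(y,b)|\le\rho(|x-y|+|a-b|)$ for all $x,y\in\re^d$ and $a,b\in\re$.
\item[$H_3$:] $\int_0^1\rho(r)^{-2}\,dr=\infty$ (the Yamada--Watanabe condition).
\end{itemize}
They allow, for instance, $g=\sqrt{|u|}$ and $g=\sqrt{u^+(1-u)^+}$. Errors will be measured by
\[
R(\eps):=\Big(\int_0^1\frac{dr}{\rho(r+\eps)^2}\Big)^{-1},
\]
which tends to $0$ with $\eps$ if and only if $H_3$ holds. For $\rho(r)=r^\gamma$ it is of order $\eps^{2\gamma-1}$ if $\frac12<\gamma\le1$, and of order $1/|\log\eps|$ if $\gamma=\frac12$.

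\subsection{Concept of solution and main results}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Lambda)$, and $\|\cdot\|_1$ for the norm of $L^1(\Lambda)$.

\begin{defi}\label{sol}
A variational solution of \eqref{eq} is an adapted process $u$ belonging to $L^2(\Omega;C([0,T];L^2(\Lambda)))\cap L^2(\Omega;L^2(0,T;H^1(\Lambda)))$ such that, a.s., for all $t\in[0,T]$ and $\varphi\in H^1(\Lambda)$,
\[
(u(t),\varphi)+\int_0^t(\nabla u,\nabla\varphi)\,ds=(u_0,\varphi)+\int_0^t(g(\cdot,u),\varphi)\,dW.
\]
\end{defi}

The scheme, recalled in Section~\ref{frame}, uses an admissible mesh of size $h$ and the time step $\tau=T/N$. The symbol $u_{h,N}$ stands for either of its piecewise constant reconstructions $\ul$, $\ur$, and
\[
\err(u_0,g):=\sup_{t\in[0,T]}\E\|u_{h,N}(t)-u(t)\|_1 .
\]

\begin{teo}\label{main}
Assume $H_1$, $H_2$ and $H_3$. Then \eqref{eq} has a unique variational solution $u$, and for arbitrary admissible meshes with $h_m\to0$ and arbitrary $N_m\to\infty$,
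\begin{equation}\label{conv}
\E\sup_{t\in[0,T]}\|u_{h_m,N_m}(t)-u(t)\|^2\longrightarrow0 .
\end{equation}
If $u_0\in L^2(\Omega;H^1(\Lambda))$, then for every admissible mesh and every $N$,
\begin{equation}\label{rate}
\err(u_0,g)\le C\,R(h+\sqrt\tau),
\end{equation}
where $C$ depends only on $\Lambda$, $T$, $\rho$ and on bounds for $|g(0,0)|$ and $\E\|u_0\|_{H^1}^2$.
\end{teo}

When $g$ does not depend on $x$, the space discretization can be far more accurate than \eqref{rate} suggests. Let $\Lambda=(0,1)^d$. A mesh is called \emph{Cartesian} if it consists of equal cubes, the points $x_K$ being their centers. For $\gamma\in[\frac12,1)$ and $M\ge1$, let $\mathcal D$ be the set of pairs $(u_0,g)$ such that $u_0$ is deterministic, $M$-Lipschitz and bounded by $M$, while $g=g(a)$ satisfies $|g(0)|\le M$ and $H_2$ with $\rho(r)=Mr^\gamma$.

\begin{teo}\label{hom}
Let $\Lambda=(0,1)^d$, $\gamma\in[\frac12,1)$, $\rho(r)=Mr^\gamma$, $\kappa>0$ and $q\ge1$. There is $C=C(d,T,\gamma,M,\kappa,q)$ such that, for all $(u_0,g)\in\mathcal D$ and all $N$,
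\begin{align}
\err(u_0,g)&\le C\big(h^{\gamma-\kappa}+R(\sqrt\tau)\big)&&\text{on Cartesian meshes},\label{cart}\\
\err(u_0,g)&\le C\big(h^{\gamma/2-\kappa}+R(\sqrt\tau)\big)&&\text{on admissible meshes with }\min\dkl\ge h^q.\label{gen}
\end{align}
\end{teo}

The last theorem shows that $H_3$ is necessary, that \eqref{rate} is optimal for every ratio between $h$ and $\tau$, and that \eqref{cart} is optimal up to the factor $h^{-\kappa}$.

\begin{teo}\label{low}
The following statements hold with some $c>0$, for all sufficiently small $h$ and $\tau$.
\begin{itemize}
\item[(i)] For every modulus $\rho$ there is $G=G(a)$ satisfying $H_2$, with $\frac12\le G\le\frac32$, such that $\err(0,G)\ge cR(\sqrt\tau)$ on all admissible meshes if $H_3$ holds. If $H_3$ fails, no sequence of approximations with data $(0,G)$ and $N\to\infty$ converges in probability in $L^1((0,T)\times\Lambda)$.
\item[(ii)] Assume $H_3$. For every Cartesian mesh and every $N$ there is $g$ satisfying $H_2$, with $|g|\le2$, such that $\err(0,g)\ge cR(h)$.
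\item[(iii)] In the setting of Theorem~\ref{hom}, $\sup_{\mathcal D}\err\ge c\big(h^\gamma/|\log h|+R(\sqrt\tau)\big)$ on Cartesian meshes.
\end{itemize}
\end{teo}

\subsection{State of the art}

Bauzet, Nabet, Schmitz and Zimmermann \cite{BNSZ} proved that the scheme converges in $L^p(\Omega;L^2(0,T;L^2(\Lambda)))$ for $p<2$. They assume that $d=2$, $u_0\in L^2(\Omega;H^1(\Lambda))$, $g=g(u)$ is Lipschitz and the meshes are uniformly regular. A convection term was added in \cite{BSZ}. Sapountzoglou and Zimmermann \cite{SZ} obtained the $L^2$-rate $\sqrt\tau+h+h/\sqrt\tau$ for $H^2$ data and $g\in C^2$ with bounded derivatives, and this was extended to convection and source terms in \cite{RS}. For the deterministic scheme we refer to \cite{EGH}, and to \cite{EGH2} for error bounds under minimal regularity.

Condition $H_3$ and the use of smoothed absolute values come from Yamada and Watanabe \cite{YW}. Well-posedness of parabolic equations under such a condition is known in related settings, see Kunze \cite{Ku}. For the Euler scheme for scalar equations, the rates $\tau^{\gamma-1/2}$ and $1/|\log\tau|$ are due to Gy\"ongy and R\'asonyi \cite{GR}. Statement (i) of Theorem~\ref{low} concerns only this scalar scheme, and we include it to complete the picture. Its lacunary coefficient is in the spirit of Barlow's examples \cite{Ba}. For discontinuous coefficients, a logarithmic lower bound based on local times is given in \cite{Log}. We know of no earlier convergence result for the TPFA scheme for \eqref{eq} with a non-Lipschitz $g$.

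\subsection{Aim of the study}

Without a Lipschitz bound, Gronwall's lemma in $L^2$ is not available, and we work in $L^1$. The difficulty is that the second derivative of a smoothed absolute value amplifies the consistency errors, while $u$ has little more than one space derivative. For Theorem~\ref{main} we prove a commutator estimate between the Laplacian and its TPFA counterpart, valid at every length scale and without mesh regularity. Used at the scale $\eps/\rho(\eps)$, it produces a discrete process within $O(\eps)$ of $u$ which solves the discrete equation up to $O(\rho(\eps))$.

Theorem~\ref{hom} rests on a different idea. We compare the scheme with all the solutions $u^c$ starting from $u_0+c$, and we average over $c$. The comparison principle gives $|\nabla u^c|\le C\partial_cu^c$, so the amplification disappears for every error whose square is bounded by a multiple of $|\nabla u^c|$. We show that the consistency errors have this property. The averaging is reminiscent of Kuznetsov's method \cite{Kz}, and the idea of improved regularity near the zeros of a solution is taken from \cite{MPS,MP}.

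One question is left open. For $g$ independent of $x$, we do not know whether the order $\gamma$ in $h$ persists on general meshes and domains, and we do not claim that \eqref{gen} is optimal.

\subsection{Outline}

Section~\ref{frame} describes the scheme. Section~\ref{est} contains the consistency and stability estimates. Theorems~\ref{main}, \ref{hom} and \ref{low} are proved in Sections~\ref{sconv}, \ref{shom} and \ref{slow}. Constants $C$ never depend on the mesh or on $N$.

\section{The finite-volume framework}\label{frame}

\subsection{Admissible meshes and notations}

\begin{defi}
An admissible mesh $\Tau$ is a finite family of disjoint open convex polytopes $K\subset\Lambda$ whose closures cover $\overline\Lambda$, together with points $x_K\in\overline K$, with the following property. Whenever $K\neq L$ and $\sigma=\overline K\cap\overline L$ has positive $(d-1)$-dimensional measure, the vector $x_L-x_K$ is nonzero and orthogonal to $\sigma$.
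\end{defi}

Such a $\sigma$ is an interior face and is written $K|L$. Sums over $\sigma$ run over the interior faces, each with a fixed orientation. We denote by $m_K$, $m_\sigma$ the measures of $K$, $\sigma$, by $h$ the largest diameter of a cell, and we write $x_L-x_K=\dkl\nkl$ with $|\nkl|=1$. The diamond $D_\sigma$ is the union of the two cones with base $\sigma$ and apexes $x_K$, $x_L$. The diamonds do not overlap and $|D_\sigma|=m_\sigma\dkl/d$, so $\sum_\sigma m_\sigma\dkl\le d|\Lambda|$.

\subsection{Discrete operators and discrete norms}

Let $X_h\subset L^2(\Lambda)$ be the space of functions which are constant on each cell, and $P_h$ the orthogonal projection onto it. For $\psi\in X_h$ put $\partial_\sigma\psi=(\psi_L-\psi_K)/\dkl$. The operator $A_h$ on $X_h$ and the discrete norms are defined by
\[
(A_h\psi,\phi)=\sum_\sigma m_\sigma\dkl\,\partial_\sigma\psi\,\partial_\sigma\phi,\qquad
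|\psi|_{1,h}^2=(A_h\psi,\psi),\qquad
\|\psi\|_{\pm1,h}=\|(I+A_h)^{\pm1/2}\psi\|.
\]
We denote by $A$ the nonnegative Neumann Laplacian on $L^2(\Lambda)$, with domain $D(A)$.

\subsection{The finite-volume scheme}

For $\psi\in X_h$ let $g_h(\psi)\in X_h$ take the values $g(x_K,\psi_K)$. The scheme reads
\begin{equation}\label{scheme}
u_h^0=P_hu_0,\qquad(I+\tau A_h)u_h^{n+1}=u_h^n+g_h(u_h^n)\big(W(t_{n+1})-W(t_n)\big),\qquad t_n=n\tau .
\end{equation}
For $g=g(u)$ this is the scheme of \cite{BNSZ}. It is uniquely solvable, and $J:=(I+\tau A_h)^{-1}$ is an $L^2$-contraction which preserves nonnegativity. We set $\ul=u_h^n$ and $\ur=u_h^{n+1}$ on $[t_n,t_{n+1})$, and $\ul(T)=\ur(T)=u_h^N$.

\section{Consistency and stability estimates}\label{est}

\subsection{Weighted bounds for the Neumann problem}

We use the following regularity result: \emph{there is $\alpha\in(0,\frac12)$ such that $(I+A)^{-1}$ is bounded from $H^\alpha(\Lambda)^*$ to $H^{2-\alpha}(\Lambda)$.} For $d\le3$ see \cite[Section 23]{Da}. For convex $\Lambda$ it follows by interpolation from $H^2$-regularity \cite[Theorem 3.2.1.3]{Gr}.

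For a length $\ell\in(0,1]$, $w\in D(A)$ and $\psi\in X_h$, put
\[
[w]_\ell=\|w\|_{H^1}+\ell\|Aw\|,\qquad[\psi]_{\ell,h}=\|\psi\|_{1,h}+\ell\|A_h\psi\| .
\]
The constants in this subsection and the next do not depend on $\ell$. Since $H^\alpha(\Lambda)$ is the domain of $(I+A)^{\alpha/2}$, we have $\|w\|_{H^{2-\alpha}}\le C\|(I+A)^{1-\alpha/2}w\|$, and by interpolation
\begin{equation}\label{shift}
\|w\|_{H^{1+\theta}}\le C\ell^{-\theta}[w]_\ell\qquad(0\le\theta\le1-\alpha).
\end{equation}
We extend $w$ to $\re^d$ by an operator which is bounded on all the spaces $H^s$, $0\le s\le2$. For $x\in\Lambda$ let $\delta(x)=\operatorname{dist}(x,\partial\Lambda)$, let $o_w(x)$ be the average of $|\nabla w(x+y)-\nabla w(x)|$ over $|y|<3h$, and set
\[
\Gamma_w=o_w+h|\nabla^2w|,\qquad\varpi=\min(1,\delta/\ell)^\alpha .
\]

\begin{lem}\label{weight}
For $w\in D(A)$ we have $\|\varpi\Gamma_w\|\le C\frac h\ell[w]_\ell$ and $\|\varpi^{-1}(|\nabla w|+o_w)\|\le C[w]_\ell$.
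\end{lem}

\begin{proof}
Hardy's inequality $\|\delta^{-\alpha}f\|\le C\|f\|_{H^\alpha(\Lambda)}$ holds because $\alpha<\frac12$ \cite[Section 1.4.4]{Gr}. Together with \eqref{shift} it gives $\|\varpi^{-1}\nabla w(\cdot+y)\|\le C[w]_\ell$ for every $y\in\re^d$, which proves the second bound.

Take a Whitney family of balls $B=B(x,r)$, $r=\frac12\min(\delta(x),\ell)$, with bounded overlap and such that the balls $\frac12B$ cover $\Lambda$. The interior $H^2$-estimate, applied to $w$ minus an affine function, and the fractional Poincar\'e inequality give
\[
\|\nabla^2w\|_{L^2(\frac12B)}\le C\|Aw\|_{L^2(B)}+Cr^{-\alpha}|\nabla w|_{H^{1-\alpha}(B)} .
\]
On $B$ we have $\varpi\le C(r/\ell)^\alpha$. Summing the squares and using \eqref{shift}, we get $\|\varpi\nabla^2w\|\le C\ell^{-1}[w]_\ell$.

If $\delta(x)>6h$ and $|y|<3h$, then $\varpi(x)|\nabla w(x+y)-\nabla w(x)|\le6h\int_0^1(\varpi|\nabla^2w|)(x+sy)\,ds$. This bounds $\varpi o_w$ on $\{\delta>6h\}$. On $\{\delta\le6h\}$ we use $\varpi\le(6h/\ell)^\alpha$ and $\|o_w\|\le Ch^{1-\alpha}\|w\|_{H^{2-\alpha}}\le C(h/\ell)^{1-\alpha}[w]_\ell$.
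\end{proof}

\subsection{Consistency of the fluxes}

Let $\varphi_h$ be a standard mollifier supported in $B(0,h)$, and let $I_hw\in X_h$ take the values $(\varphi_h*w)(x_K)$. If $|x'-x|\le2h$, then $|\nabla(\varphi_h*w)(x')-\nabla w(x)|\le Co_w(x)$. Integrating along $[x_K,x_L]$ and along $[x,x_K]$, we obtain for $w\in H^1(\Lambda)$
\begin{gather}
|\partial_\sigma I_hw-\nabla w\cdot\nkl|\le Co_w\quad\text{a.e. in }D_\sigma,\label{ptw}\\
\|I_hw-w\|+h|I_hw|_{1,h}\le Ch\|w\|_{H^1}.\label{interp}
\end{gather}
In particular $\|P_hw-w\|\le Ch\|w\|_{H^1}$. For $w\in D(A)$ and $\psi\in X_h$ put $r(w,\psi)=(Aw-A_hI_hw,\psi)$.

\begin{lem}\label{flux}
For $w,\phi\in D(A)$ and $\psi\in X_h$,
\[
|r(w,\psi)|\le C(h/\ell)^{1/2}[w]_\ell|\psi|_{1,h},\qquad|r(w,I_h\phi)|\le C(h/\ell)[w]_\ell[\phi]_\ell .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{weight}, $|\nabla^2w|(1+|\nabla w|)$ is integrable. We may therefore integrate $Aw$ by parts on each cell, and the Neumann condition gives
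\[
r(w,\psi)=\sum_\sigma m_\sigma\dkl F_\sigma\,\partial_\sigma\psi,\qquad F_\sigma=\frac1{m_\sigma}\int_\sigma f_\sigma,\quad f_\sigma=\nabla w\cdot\nkl-\partial_\sigma I_hw .
\]
For $0\le f\in W^{1,1}(\Lambda)$, apply the divergence theorem to $(x-x_K)f$ and to $(x-x_L)f$ on the two cones of $D_\sigma$. This yields $\dkl\int_\sigma f\le\int_{D_\sigma}(d\,f+h|\nabla f|)$. We take $f=f_\sigma^2$ and $f=|f_\sigma|$, and use \eqref{ptw}:
\[
m_\sigma\dkl F_\sigma^2\le C\int_{D_\sigma}\Gamma_w\,o_w,\qquad
m_\sigma\dkl|F_\sigma|\,|\partial_\sigma I_h\phi|\le C\int_{D_\sigma}\Gamma_w(|\nabla\phi|+o_\phi).
\]
It remains to sum over $\sigma$ and to apply the Cauchy--Schwarz inequality and Lemma~\ref{weight}.
\end{proof}

We now estimate the commutator $\mathcal Cw:=P_hAw-A_hP_hw$ by a duality argument of Aubin--Nitsche type.

\begin{prop}\label{comm}
For $w\in D(A)$ and $\psi\in X_h$ we have $|(\mathcal Cw,\psi)|\le C\frac h\ell[w]_\ell[\psi]_{\ell,h}$. Consequently $\beta=(\ell^{-2}+A_h)^{-1}\mathcal Cw$ satisfies
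\begin{equation}\label{beta}
\|\beta\|+\ell^{-1}\|\beta\|_{-1,h}\le Ch[w]_\ell .
\end{equation}
\end{prop}

\begin{proof}
Put $\theta=h/\ell$. We have $(\mathcal Cw,\psi)=r(w,\psi)+(I_hw-w,A_h\psi)$, and the last term is bounded by \eqref{interp}. Lemma~\ref{flux} bounds $r(w,\psi)$ if $\theta$ exceeds a fixed positive number, so we may assume that $\theta$ is small.

Define $\phi\in D(A)$ by $(\ell^{-2}+A)\phi=(\ell^{-2}+A_h)\psi$, and put $e=\psi-I_h\phi$. Then $\ell^{-2}\|e\|^2+|e|_{1,h}^2=\ell^{-2}(\phi-I_h\phi,e)+r(\phi,e)$, whence
\[
|e|_{1,h}+\ell^{-1}\|\phi-\psi\|\le C\sqrt\theta\,[\phi]_\ell .
\]
It follows that $\|\phi\|+\ell\|A\phi\|\le[\psi]_{\ell,h}+C\sqrt\theta[\phi]_\ell$ and
\[
\|\nabla\phi\|^2=(A\phi,\phi-\psi)+(A_hI_h\phi,\psi)+r(\phi,\psi)\le C\sqrt\theta[\phi]_\ell^2+C[\phi]_\ell|\psi|_{1,h}.
\]
For small $\theta$ this gives $[\phi]_\ell\le C[\psi]_{\ell,h}$. By Lemma~\ref{flux}, $|r(w,\psi)|\le|r(w,e)|+|r(w,I_h\phi)|\le C\theta[w]_\ell[\psi]_{\ell,h}$.

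For \eqref{beta}, take $\psi=(\ell^{-2}+A_h)^{-1}f$ with $f\in X_h$. The spectral theorem gives $[\psi]_{\ell,h}\le C\min(\ell\|f\|,\ell^2\|f\|_{1,h})$.
\end{proof}

\begin{lem}\label{semi}
The operator $E(t)=e^{-tA_h}P_h-e^{-tA}$ satisfies $\|E(t)v\|\le Ch\|v\|_{H^1}$ for $0\le t\le T$.
\end{lem}

\begin{proof}
We use the classical contour argument, see \cite{Th}. Let $|\arg\xi|\le3\pi/4$, $|\xi|\ge1$, $\ell=|\xi|^{-1/2}$ and $w=(\xi+A)^{-1}v$. Then $(\xi+A_h)^{-1}P_hv-P_hw=(\xi+A_h)^{-1}\mathcal Cw$. By \eqref{beta}, its norm is at most $Ch[w]_\ell\le Ch|\xi|^{-1}\|v\|_{H^1}$. We multiply by $e^{t\xi}$ and integrate over the boundary of $\{|\arg\xi|\le3\pi/4,\ |\xi|\ge\max(1,1/t)\}$. This bounds $P_hE(t)v$, and $(I-P_h)e^{-tA}v$ is bounded by \eqref{interp}.
\end{proof}

\subsection{Bounds on the finite-volume approximations}

By concavity, $\rho(r)\le\rho(\eps)(1+r/\eps)$ for all $r,\eps>0$. Hence
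\[
g^\eps(x,a):=\inf_{y,b}\Big\{g(x+y,a+b)+\frac{\rho(\eps)}\eps(|y|+|b|)\Big\}
\]
satisfies $H_2$, is $\rho(\eps)/\eps$-Lipschitz in each variable, and $|g-g^\eps|\le\rho(\eps)$. Moreover $g$ has linear growth. The energy estimates, which use nothing else (see \cite{LR} and \cite[Proposition 3.2]{BNSZ}), give for every variational solution
\begin{equation}\label{energy}
\sup_t\E\|u(t)\|^2+\E\int_0^T\|\nabla u\|^2dt+\max_n\E\|u_h^n\|^2+\tau\sum_{n=1}^N\E|u_h^n|_{1,h}^2\le C .
\end{equation}
We replace the scheme by the continuous $X_h$-valued process $y$ defined by
\[
dy+A_hy\,dt=g_h(\ul)\,dW,\qquad y(0)=u_h^0 .
\]

\begin{lem}\label{time}
We have $\E\int_0^T\|y-u_{h,N}\|^2dt\le C\tau$. If $u_0\in L^2(\Omega;H^1(\Lambda))$ and $\eps=h+\sqrt\tau\le1$, then also $\sup_t\E\|y(t)-u_{h,N}(t)\|^2\le C\rho(\eps)^2$.
\end{lem}

\begin{proof}
For $x,s\ge0$, $j\in\mathbb N_0$ with $|s-j|\le2$, and $\bar x=\min(1,x)$, one has $|e^{-sx}-(1+x)^{-j}|\le C\bar xe^{-j\bar x/4}$. This is clear for $x\ge1$, and for $x\le1$ it follows from $0\le x-\log(1+x)\le x^2/2$. Put $B=\min(1,\tau A_h)$. Duhamel's formula and the It\^o isometry give, for $t\in[t_n,t_{n+1})\cap[0,T]$,
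\[
\E\|y(t)-u_{h,N}(t)\|^2\le C\tau+C\,\E\|Be^{-nB/4}u_h^0\|^2+C\tau\sum_{i<n}\E\|Be^{-(n-i)B/4}g_h(u_h^i)\|^2 .
\]
The first claim follows by summing over $n$, since $\sum_jx^2e^{-jx/2}\le C$ on $[0,1]$.

For the second we use $\|B\psi\|\le\min(\|\psi\|,\sqrt\tau|\psi|_{1,h})$. Writing $u_h^0=I_hu_0+P_h(u_0-I_hu_0)$ gives $\|Bu_h^0\|\le C\eps\|u_0\|_{H^1}$. Writing $g=g^\eps+(g-g^\eps)$ gives $\|Bg_h(u_h^i)\|\le C\rho(\eps)(1+|u_h^i|_{1,h})$. The term $i=0$ is $O(\tau)$, and we conclude by \eqref{energy} and $\rho(1)\eps\le\rho(\eps)$.
\end{proof}

\section{Convergence of the finite-volume scheme}\label{sconv}

\subsection{A discrete Yamada--Watanabe inequality}

For $\eps\in(0,1]$ let $\Phi=\Phi_\eps$ be the even function with $\Phi(0)=\Phi'(0)=0$ and
\[
\Phi''(a)=R(\eps)\,\rho(|a|+\eps)^{-2}\,\one_{\{|a|\le1\}} .
\]
Then $|\Phi'|\le1$ and $\int_\re\Phi''=2$. For $r\le1$ we have $\rho(r+\eps)\ge\max(\rho(\eps),\rho(1)r)$. This bounds $1/R(\eps)$ and gives $1-\Phi'(a)\le CR(\eps)/a$ for $a>0$. Thus
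\begin{equation}\label{Rrho}
\rho(1)\eps\le\rho(\eps)\le CR(\eps),\qquad\Phi(a)\le|a|\le2\Phi(a)+CR(\eps).
\end{equation}
Let $e$ be an $X_h$-valued process with $de+A_he\,dt=f\,dt+\Sigma\,dW$ on $[t_*,T]$, with square integrable data. Since $\Phi'$ is Lipschitz, It\^o's formula applies to each $\Phi(e_K)$, and
\begin{equation}\label{ito}
\E\|e(t)\|_1\le CR(\eps)+2\E\|e(t_*)\|_1+\E\int_{t_*}^t\Big(2\big(f-A_he,\Phi'(e)\big)+\big(\Phi''(e),\Sigma^2\big)\Big)ds .
\end{equation}
Suppose that $|\Sigma|\le P_h\big(\rho(|e|+\eps+q_1)+q_2\big)$ with $q_1,q_2\ge0$. Since $\rho(|e|+\eps+q_1)\le\rho(|e|+\eps)(1+q_1/\eps)$, Jensen's inequality gives
\begin{equation}\label{noise}
\big(\Phi''(e),\Sigma^2\big)\le CR(\eps)\big(1+\eps^{-2}\|q_1\|^2+\rho(\eps)^{-2}\|q_2\|^2\big).
\end{equation}

\subsection{The error estimate}

\begin{prop}\label{key}
Assume $H_1$ and $H_2$. Let $u$ be a variational solution, let $\eps=h+\sqrt\tau\le1$, and let $t_*\in[0,T)$ satisfy $\E\|u(t_*)\|_{H^1}^2\le M_*$. Then
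\[
\sup_{t_*\le t\le T}\E\|y(t)-u(t)\|_1\le2\E\|y(t_*)-u(t_*)\|_1+CR(\eps),
\]
where $C$ depends only on $\Lambda$, $T$, $\rho$, $M_*$ and on bounds for $|g(0,0)|$ and $\E\|u_0\|^2$.
\end{prop}

\begin{proof}
Let $\tn{\cdot}$ be the norm of $L^2(\Omega\times(t_*,T)\times\Lambda)$. Choose $\ell=\rho(1)\eps/\rho(\eps)\in(0,1]$, so that $h/\ell\le C\rho(\eps)$.

\emph{Step 1: smoothing.} Let $\Pi$ be the spectral projection of $A$ associated with $[0,\eps^{-2}]$. Put $\bar u=\Pi u$ and $\bar g=\Pi g(\cdot,u)$, so that $d\bar u+A\bar u\,dt=\bar g\,dW$. We have $\|v-\Pi v\|\le\min(\|v\|,\eps\|\nabla v\|)$ and $\|\nabla\Pi v\|\le\min(\eps^{-1}\|v\|,\|\nabla v\|)$. Splitting $g=g^\eps+(g-g^\eps)$ and using \eqref{energy}, we find
\begin{equation}\label{s1}
\tn{u-\bar u}\le C\eps,\qquad\tn{g(\cdot,u)-\bar g}\le C\rho(\eps),\qquad\tn{\nabla\bar g}\le C/\ell .
\end{equation}
It\^o's formula for $\|u-\bar u\|^2$ and for $\|\nabla\bar u\|^2$ then gives $\sup_{t\geq t_*}\E\|u(t)-\bar u(t)\|^2\le C\rho(\eps)^2$ and $\tn{A\bar u}\le C/\ell$. In particular $\E\int_{t_*}^T[\bar u]_\ell^2\,dt\le C$.

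\emph{Step 2: a discrete comparison process.} Let $B_h=\ell^{-2}+A_h$ and $\beta=B_h^{-1}\mathcal C\bar u$. Define the adapted process $\zeta$ by $\zeta'+B_h\zeta=B_h\beta$, $\zeta(t_*)=0$. In each eigendirection of $A_h$, $\zeta$ is the convolution in time of $\beta$ with a probability density. Hence \eqref{beta} yields, for $f:=\ell^{-2}\zeta$,
\begin{equation}\label{s2}
\tn{\zeta}\le Ch,\qquad\E\int_{t_*}^T\|f\|_{-1,h}^2\,dt\le C(h/\ell)^2\le C\rho(\eps)^2 .
\end{equation}
The process $z=P_h\bar u+\zeta$ satisfies
\[
dz+A_hz\,dt=-f\,dt+P_h\bar g\,dW,\qquad\tn{z-u}\le C\eps .
\]
Moreover
\[
z(t)-\bar u(t)=E(t-t_*)\bar u(t_*)+\int_{t_*}^tE(t-s)\bar g\,dW-\int_{t_*}^te^{-(t-s)A_h}f\,ds .
\]
The squared norm of the last integral is at most $C\int_{t_*}^T\|f\|^2_{-1,h}ds$. So Lemma~\ref{semi}, \eqref{s2} and Step 1 give
\begin{equation}\label{s3}
\sup_{t\ge t_*}\E\|z(t)-u(t)\|^2\le C\rho(\eps)^2 .
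\end{equation}

\emph{Step 3: comparison.} We apply \eqref{ito} to $e=y-z$, with the above $f$ and $\Sigma=P_h(g_h(\ul)-\bar g)$. By $H_2$, \eqref{noise} applies with $q_1=|\ul-y|+|z-u|$ and $q_2=|g(\cdot,u)-\bar g|$. By Lemma~\ref{time} and Steps 1 and 2, the term containing $\Sigma$ is at most $CR(\eps)$. Next, $(A_he,\Phi'(e))\ge|\Phi'(e)|_{1,h}^2/\|\Phi''\|_\infty$ and $\|\Phi''\|_\infty=R(\eps)/\rho(\eps)^2$. Young's inequality gives
\[
\big(f-A_he,\Phi'(e)\big)\le|\Lambda|^{1/2}\|f\|_{-1,h}+\frac{R(\eps)}{4\rho(\eps)^2}\|f\|_{-1,h}^2 .
\]
We conclude by \eqref{s2}, \eqref{s3} and \eqref{Rrho}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Estimate \eqref{rate}, for any variational solution, follows from Proposition~\ref{key} with $t_*=0$ and Lemma~\ref{time}. If $h+\sqrt\tau>1$, it follows from \eqref{energy}.

\emph{Convergence in $L^1$ and uniqueness.} Let $u$ be a variational solution and $\theta\in(0,T)$. By \eqref{energy} there is $t_*<\theta$ with $\E\|u(t_*)\|^2_{H^1}\le C/\theta$. Duhamel's formula gives $\E\|y(t)-u(t)\|^2\le C\theta+2\sup_s\E\|E(s)u_0\|^2$ for $t\le t_*$. The supremum tends to $0$ with $h$, by Lemma~\ref{semi}, $\|E(s)\|\le2$ and density. Since $\theta$ is arbitrary, Proposition~\ref{key}, Lemma~\ref{time} and $H_3$ yield
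\begin{equation}\label{L1}
\E\int_0^T\|\ul-u\|_1\,dt\to0\qquad\text{as }h+\tau\to0 .
\end{equation}
This proves uniqueness. The convergence is uniform over all $g$ satisfying $H_2$ with a given bound on $|g(0,0)|$.

\emph{Existence.} The problem with the Lipschitz coefficient $g^\eps$ has a solution $u^\eps$ \cite{LR}. For a fixed discretization, induction on $n$ shows that the solution of \eqref{scheme} with $g^\eps$ converges in $L^2(\Omega;X_h)$ to the one with $g$. By the uniformity in \eqref{L1}, $(u^\eps)$ is Cauchy in $L^1(\Omega\times(0,T)\times\Lambda)$ as $\eps\to0$. Now
\begin{equation}\label{split}
\rho(r)^2\le\rho(\theta)^2+\rho(1)^2(r/\theta+r^2)\qquad(r\ge0,\ 0<\theta\le1).
\end{equation}
We insert this in the energy estimate for $u^\eps-u^{\eps'}$, apply Gronwall's lemma, and let $\eps,\eps'\to0$ and then $\theta\to0$. Thus $(u^\eps)$ is Cauchy in the space of Definition~\ref{sol}, and its limit is a variational solution.

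\emph{Proof of \eqref{conv}.} Consider the linear equation $dw+Aw\,dt=f\,dW$, $w(0)=v$, and the scheme $w^0=P_hv$, $w^{n+1}=J(w^n+\xi^n)$, where $\xi^n=P_h\int_{t_n}^{t_{n+1}}f\,dW$. From $\|w^{n+1}\|^2\le\|w^n\|^2+2(w^n,\xi^n)+\|\xi^n\|^2$ and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{stab}
\E\max_{j\le n}\|w^j\|^2\le C\,\E\|v\|^2+C\,\E\int_0^{t_n}\|f\|^2ds ,
\end{equation}
and $w$ obeys the analogous bound. We claim that \eqref{conv} holds for this linear scheme. By density we may assume that $v$ and $f$ are multiples of one eigenfunction $\varphi$, with $A\varphi=\mu\varphi$. Then $w=c(t)\varphi$ with $c\in L^2(\Omega;C([0,T]))$. Put $\phi_h=(1+\mu)(I+A_h)^{-1}P_h\varphi$. By \eqref{beta} with $\ell=1$, we have $\phi_h\to\varphi$ and hence $A_h\phi_h\to\mu\varphi$. The sequence $c(t_n)\phi_h$ solves the linear scheme, with $\varphi$ replaced by $\phi_h$ in the data, up to the defects $\int_{t_n}^{t_{n+1}}(c(t_{n+1})A_h\phi_h-\mu c(s)\phi_h)\,ds$. The sum of their norms tends to $0$ in $L^2(\Omega)$, which proves the claim.

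We apply the claim with $v=u_0$ and $f=g(\cdot,u)$. Together with \eqref{stab} it gives
\[
\E\sup_{s\le t}\|\ul(s)-u(s)\|^2\le o(1)+C\,\E\int_0^t\|\rho(h+|\ul-u|)\|^2ds ,
\]
and for $t=T$ the same bound holds with $\ur$ on the left. We conclude by \eqref{split}, \eqref{L1} and Gronwall's lemma.\qed

\section{Noise coefficients independent of the space variable}\label{shom}

We prove Theorem~\ref{hom}. By the approximation just used, we may assume that $g$ is also Lipschitz; no constant below depends on its Lipschitz constant. We may also assume that $h$ and $\tau$ are small. We extend $u$ by even reflections to a periodic solution on $\re^d$, and we set
\[
\ell=h\ \text{ in the case \eqref{cart}},\qquad\ell=\sqrt h\ \text{ in the case \eqref{gen}}.
\]
We write $X\lesssim Y$ if $X\le C\ell^{-C_\gamma\kappa}Y$, where $C_\gamma$ depends only on $\gamma$. A number is \emph{negligible} if it is at most $C_p\ell^p$ for every $p$. Since $\kappa$ is arbitrary, it suffices to bound the error by $CR(\sqrt\tau)$ plus a term $\lesssim\ell^\gamma$.

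\subsection{Improved regularity where the gradient is small}

Let $\nu$ be the centered Gaussian measure on $\re^d$ with covariance $2I$, and let $H$ be the subspace of $L^2(\nu)$ of functions with mean zero. For $U\in H$, let $U_n$ be its component along the Hermite polynomials of degree $n$. Put $U_{\ge m}=\sum_{n\ge m}U_n$ and $\theta^{\mathcal N}U=\sum_n\theta^nU_n$.

\begin{lem}\label{herm}
Let $t\in(0,T]$ and $x\in\re^d$. Let $U\in H$ be $u(t,x+\ell\,\cdot)$ minus its mean, and let $a=\|U_1\|_H/\ell=\sqrt2\,|\nabla e^{\ell^2\Delta}u(t,x)|$. Then $\E\|U\|_H^2\le C$ and, outside an event of negligible probability,
\[
\|U\|_H\lesssim\ell\min(1,a+\ell t^{-1/2}),\qquad\|U_{\ge3}\|_H\lesssim\ell\big(\ell^\gamma\sqrt a+\ell^{2\gamma}t^{-\gamma}\big).
\]
The constants are uniform in $(t,x)$.
\end{lem}

\begin{proof}
For $s\le t$ put $r(s)=(\ell^2+t-s)^{1/2}$. Let $U(s)$ and $V(s)$ be $u(s,x+r(s)\,\cdot)$ and $g(u(s,x+r(s)\,\cdot))$ minus their means. Then $\|U(0)\|_H\le Cr(0)$, and $\|V\|_H\le M\|U\|_H^\gamma$ by Jensen's inequality. The formulas of Duhamel and Mehler give
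\begin{equation}\label{mehler}
U(s)=\Big(\frac{r(s)}{r(0)}\Big)^{\mathcal N}U(0)+\int_0^s\Big(\frac{r(s)}{r(s')}\Big)^{\mathcal N}V(s')\,dW(s') .
\end{equation}
Since $r$ decreases, such a stochastic convolution $I$ satisfies $d\|I\|_H^2\le2(I,V)_H\,dW+\|V\|_H^2ds$. Hence, on any time interval at whose beginning $I$ vanishes,
\begin{equation}\label{max}
\E\sup\|I\|_H^p\le C_p\,\E\Big(\int\|V\|_H^2ds\Big)^{p/2}\qquad(p\ge2).
\end{equation}
As $\gamma<1$, a stopping argument gives $\E\sup_s\|U(s)\|_H^p\le C_p$. In particular $\sup_s\|V\|_H\le1/\ell$ outside an event of negligible probability.

Let $r_j=2^j\ell$ and $B_j=\{s\in[0,t]:r_j\le r(s)\le2r_j\}$, for the $O(|\log\ell|)$ indices $j\geq0$ with $r_j\le r(0)$. For $s\in B_j$, let $I_j(s)$ be the part of the integral in \eqref{mehler} taken over $B_j\cap[0,s]$. Put
\[
n_j=r_j^{-1}\sup_{B_j}\|I_j\|_H,\qquad v_j=\ell+\sup_{B_j}\|U\|_H/r .
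\]
We have $|B_j|\le3r_j^2$. Apply \eqref{max} to $V\one_{\{\|V\|_H\le b\}}$, where $b>0$. It shows that the event $\{n_j>\ell^{-\kappa}b,\ \sup_{B_j}\|V\|_H\le b\}$ has negligible probability. We exclude these events for all $j$ and all powers of two $b\in[\ell^2,2/\ell]$. On the remaining event,
\begin{equation}\label{nj}
n_j\le C\ell^{-\kappa}(r_jv_j)^\gamma\qquad\text{for all }j ,
\end{equation}
and the rest of the proof is deterministic.

By \eqref{mehler}, for $s\in B_j$ and $m=1,2,3$,
\begin{equation}\label{modes}
\frac{\|U_{\ge m}(s)\|_H}{r(s)}\le C\Big(\frac{r_j}{r(0)}\Big)^{m-1}+C\sum_{i\ge j}\Big(\frac{r_j}{r_i}\Big)^{m-1}n_i,
\qquad\frac{\|U_1(s)\|_H}{r(s)}\le a+2\sum_{i\le j}n_i .
\end{equation}
The second inequality comes from the identity $U_1(t)/\ell-U_1(s)/r(s)=\int_s^tr^{-1}V_1\,dW$.

Taking $m=1$ gives $\max_jv_j\le C+C\ell^{-\kappa}(\max_jv_j)^\gamma$, so $a\le\max_jv_j\lesssim1$. Therefore $n_i\lesssim\sqrt{r_iv_i}$, because $\gamma\ge\frac12$. Put $w_j=a+r_j/r(0)$ and $Q=\max_jv_j/w_j$. Note that $\ell\le r_j\le Cw_j$, that $\sqrt{r_iw_i}$ increases with $i$, and that $\sqrt{r_iw_i}/r_i$ does not. The two inequalities \eqref{modes}, with $m=2$, give
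\[
v_j\lesssim w_j+\sqrt Q\sum_i\min(1,r_j/r_i)\sqrt{r_iw_i}\lesssim w_j+\sqrt Q\sqrt{r_jw_j}\lesssim(1+\sqrt Q)\,w_j .
\]
Thus $Q\lesssim1$, and the bound on $\|U\|_H$ follows. Now \eqref{nj} gives $n_i\lesssim(4^i\ell w_0)^\gamma$. Taking $m=3$ and $s=t$ in \eqref{modes}, we obtain
\[
\|U_{\ge3}\|_H/\ell\lesssim(\ell/r(0))^2+(\ell w_0)^\gamma\lesssim\ell^\gamma\sqrt a+\ell^{2\gamma}t^{-\gamma}.\qedhere
\]
\end{proof}

\subsection{An ordered family of solutions}

For $c\in\re$ let $u^c$ be the solution with initial value $u_0+c$. As $g$ is Lipschitz, Kolmogorov's criterion provides a version which is continuous in $c$ with values in $C([0,T];L^2(\Lambda))$. Periodic solutions satisfy the comparison principle, by It\^o's formula for the squared $L^2$-norm of the positive part of their difference. Since $g$ does not depend on $x$, translates of solutions are solutions. Hence, a.s., for all $t$, $c$ and $\xi\in\re^d$,
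\begin{equation}\label{order}
|u^c(t,\cdot+\xi)-u^c(t)|\le u^{c+M|\xi|}(t)-u^{c-M|\xi|}(t)\quad\text{a.e.}
\end{equation}
Because $\E u^c(t)=e^{t\Delta}u_0+c$, the right-hand side has expectation $2M|\xi|$. In particular $\E|\nabla u^c|\le C$ a.e.

Let $\pi_K$ be the uniform probability measure on $K$ in the case \eqref{cart}, and the Dirac mass at $x_K$ in the case \eqref{gen}. Put
\[
\bar u^c=e^{\ell^2\Delta}u^c,\qquad z^c_K=\int\bar u^c\,d\pi_K,\qquad\mu^c_K=\int e^{\ell^2\Delta}|\nabla u^c|\,d\pi_K .
\]
Then
\begin{equation}\label{zc}
\E\|z^c(t)-u(t)\|_1\le|c|+C\ell .
\end{equation}
Integrate \eqref{order} against the kernel defining $z_K$ and over $c\in(c_1,c_2)$, divide by $|\xi|$, and let $\xi\to0$ along each axis. By Fatou's lemma, $\int_{c_1}^{c_2}\mu_K^c\,dc\le2dM(z_K^{c_2}-z_K^{c_1})$. Consequently, for $\theta\in[0,1]$ and $b\in\re$, the nondecreasing function $c\mapsto\theta z_K^c+(1-\theta)z_L^c-b$ has derivative at least $\min(\mu^c_K,\mu^c_L)/(2dM)$ a.e. A change of variables gives the main inequality of this section: a.e. in $\Omega\times(0,T)$, for all cells $K$, $L$ and all $\theta$, $b$, $\eps$,
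\begin{equation}\label{coarea}
\int_\re\Phi_\eps''\big(\theta z_K^c+(1-\theta)z_L^c-b\big)\min(\mu_K^c,\mu_L^c)\,dc\le4dM .
\end{equation}

\subsection{Proof of Theorem~\ref{hom}}

\emph{Step 1: the time error.} Let $\hat y$ solve $d\hat y+A_h\hat y\,dt=g(\hat y)\,dW$, $\hat y(0)=u_h^0$. Apply \eqref{ito} and \eqref{noise} to $y-\hat y$, with $\eps=\sqrt\tau$, $q_1=|\ul-y|$ and $f=q_2=0$. With Lemma~\ref{time} and \eqref{Rrho} we obtain
\[
\sup_t\E\|u_{h,N}(t)-\hat y(t)\|_1\le CR(\sqrt\tau)+Ch^\gamma .
\]
It remains to show that $\E\|\hat y(t)-u(t)\|_1\lesssim\ell^\gamma$.

\emph{Step 2: the consistency errors.} Fix $c\in(0,1)$ and omit it from the notation. Since $\bar u$ satisfies the Neumann condition, $dz+A_hz\,dt=f\,dt+(g(z)+\eta)\,dW$, where
\begin{gather*}
(f,\psi)=(b,\psi)-\sum_\sigma m_\sigma\dkl F_\sigma\,\partial_\sigma\psi,\qquad
F_\sigma=\frac1{m_\sigma}\int_\sigma\nabla\bar u\cdot\nkl-\partial_\sigma z,\\
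b_K=\int\Delta\bar u\,d\pi_K-\frac1{m_K}\int_K\Delta\bar u,\qquad
\eta_K=\int e^{\ell^2\Delta}g(u)\,d\pi_K-g(z_K).
\end{gather*}
Fix $t$ and $\sigma=K|L$, and take $U$ and $a$ from Lemma~\ref{herm}, applied to $u^c$ at $(t,x_K)$. The Cauchy--Schwarz inequality in $L^2(\nu)$ gives $|\nabla^m\bar u|\le C\ell^{-m}\|U_{\ge m}\|_H$ on $B(x_K,2h)$ for $m=1,2,3$, because $\nabla^me^{\ell^2\Delta}$ annihilates polynomials of degree less than $m$.

In the case \eqref{cart}, $b=0$, and by symmetry $F_\sigma$ vanishes when $\bar u$ is quadratic. Thus $|F_\sigma|\le Ch^2\ell^{-3}\|U_{\ge3}\|_H$. In the case \eqref{gen}, $|b_K|\le Ch\ell^{-3}\|U_{\ge3}\|_H$ and $|F_\sigma|\le Ch\ell^{-2}\|U\|_H$. In both cases Lemma~\ref{herm} gives $\E|b_K|\lesssim\ell^\gamma t^{-\gamma}$. Outside its exceptional event it also gives $|F_\sigma|\lesssim\ell^\gamma\sqrt a+\ell^{2\gamma}t^{-\gamma}$, whence
\begin{equation}\label{F2}
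F_\sigma^2\lesssim\ell^{2\gamma}t^{-\gamma}(a+|F_\sigma|).
\end{equation}

Next, $a+|F_\sigma|\le C\sup_{B(x_K,2h)}e^{\ell^2\Delta}|\nabla u|$. On the ball $B(x_K,\ell|\log\ell|^{2/3})$, the ratio of two heat kernels at time $\ell^2$ centered in $B(x_K,2h)$ is at most $C\ell^{-\kappa}$. The contribution $\omega_K$ of the complement of this ball has negligible expectation, since $\E|\nabla u|\le C$. Hence $a+|F_\sigma|\lesssim\min(\mu_K,\mu_L)+\omega_K$. If $\omega_K\le\min(\mu_K,\mu_L)$ we insert this in \eqref{F2}. Otherwise $|F_\sigma|\lesssim\omega_K$. On the exceptional event we use $\E\|U\|_H^2\le C$. In this way
\begin{equation}\label{Fsplit}
F_\sigma=F'_\sigma+F''_\sigma,\qquad|F'_\sigma|^2\lesssim\ell^{2\gamma}t^{-\gamma}\min(\mu_K,\mu_L),\qquad\E|F''_\sigma|\text{ is negligible}.
\end{equation}

Finally, $|\eta_K|\le M\big(\int e^{\ell^2\Delta}|u-z_K|\,d\pi_K\big)^\gamma$. The integral is at most $C\|U\|_H$. It is also at most $C\ell\mu_K$, by the $L^1$-Poincar\'e inequalities for $\nu$ and for a cube. Therefore
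\begin{equation}\label{eta}
\eta_K^2\le C\min(\ell\mu_K,\|U\|_H)\,\|U\|_H^{2\gamma-1}.
\end{equation}

\emph{Step 3: averaging over $c$.} Take $\Phi=\Phi_\eps$ with $\eps=\ell^{1/(2\gamma-1)}$ if $\gamma>\frac12$, and $\eps=e^{-1/\ell}$ if $\gamma=\frac12$. Then $R(\eps)\le C\ell$. We apply \eqref{ito} to $e=z^c-\hat y$, for which $\Sigma=g(z)-g(\hat y)+\eta$ and $\Phi''(e)\Sigma^2\le2R(\eps)+2\Phi''(e)\eta^2$.

By \eqref{eta}, $\eta_K^2\lesssim\ell^{2\gamma}\mu_K$ everywhere if $\gamma=\frac12$, and outside the exceptional event if $\gamma>\frac12$. In the latter case $\|\Phi''\|_\infty$ is bounded by a power of $1/\ell$, so that event makes a negligible contribution.

Put $\Theta_\sigma=\int_0^1\Phi''(\theta e_K+(1-\theta)e_L)\,d\theta$, so that $\partial_\sigma\Phi'(e)=\Theta_\sigma\partial_\sigma e$. Young's inequality gives
\[
\big(f-A_he,\Phi'(e)\big)\le\|b\|_1+2\sum_\sigma m_\sigma|F''_\sigma|+\frac14\sum_\sigma m_\sigma\dkl\Theta_\sigma|F'_\sigma|^2 .
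\]
The first sum has negligible expectation, because $\sum_\sigma m_\sigma\le d/\min\dkl$ is bounded by a power of $1/\ell$. Using \eqref{Fsplit} and $\|e(0)\|_1\le c+C\ell$, we arrive at
\[
\E\|e(t)\|_1\lesssim c+\ell^\gamma+\ell^{2\gamma}\,\E\int_0^Ts^{-\gamma}\Big(\sum_\sigma m_\sigma\dkl\Theta_\sigma\min(\mu_K,\mu_L)+\sum_Km_K\Phi''(e_K)\mu_K\Big)ds .
\]
The process $\hat y$ does not depend on $c$. So, by \eqref{coarea}, the integral of the bracket with respect to $c$ is bounded by a constant. Averaging over $c\in(0,\ell^\gamma)$ and using \eqref{zc}, we obtain $\E\|\hat y(t)-u(t)\|_1\lesssim\ell^\gamma$.\qed

\section{Lower bounds}\label{slow}

In this section $c$ denotes positive constants.

\subsection{A lacunary coefficient}

Let $dX=\Sigma\,dW$ with $\frac12\le\Sigma\le\frac32$. Let $S$ be a stopping time and $\E_S=\E[\,\cdot\,|\F_S]$. Let $t>0$ and the Borel function $f\ge0$ be $\F_S$-measurable, with $S+t\le T$. There is an absolute constant $c_0\in(0,1]$ such that
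\begin{equation}\label{occ}
\E_S\int_S^{S+t}f(X_s)\,ds\ge\tfrac49c_0\sqrt t\int_{|a-X_S|\le c_0\sqrt t}f(a)\,da .
\end{equation}
Indeed, comparing second and fourth moments gives $\E_S|X_{S+t}-X_S|\ge3c_0\sqrt t$. By Tanaka's formula, the expected local time at $a$ on $[S,S+t]$ is at least $3c_0\sqrt t-2|a-X_S|$. The occupation times formula gives \eqref{occ}.

Put $\tr(r)=\inf_{r\le s\le1}\rho(s)(r/s)^{1/4}$ for $0<r\le1$, $\tr(0)=0$, and $\tr(r)=r\rho(1)$ for $r\ge1$. Then $\tr\le\rho$ on $[0,1]$, and for $\theta,\delta\in(0,1]$,
\begin{equation}\label{tr}
\theta\tr(r)\le\tr(\theta r)\le\theta^{1/4}\tr(r),\qquad\int_\delta^\infty\tr^{-2}\le C/R(\delta).
\end{equation}
The first two inequalities follow from the definition and from the monotonicity of $\rho(s)/s$. For the last one, $\rho(2s)\le2\rho(s)$ gives $\tr(r)^{-2}\le Cr^{-1/2}\int_r^2\rho(s)^{-2}s^{-1/2}ds$ for $r\le1$, and we integrate in $r$.

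Let $\Upsilon(r)=\tr(r)/r$, a nonincreasing function. Fix a power of two $p_0\le1$ with $(\pi p_0/c_0)^2\le T/4$. As long as there is one, let $p_{i+1}$ be the largest power of two with $\Upsilon(p_{i+1})\ge10\Upsilon(p_i)$. Define
\[
G(a)=1+\theta_0\sum_i\tr(p_i)\sin(a/p_i).
\]
Summing geometric series, we find $\sum_{p_i\ge r}r\Upsilon(p_i)+\sum_{p_i<r}\tr(p_i)\le C\tr(r)$. We may therefore fix $\theta_0>0$ such that $\frac12\le G\le\frac32$ and $|G(a)-G(b)|\le\frac12\tr(\min(|a-b|,1))$. From now on, $X$ is any solution of $dX=G(X)\,dW$, $X_0=0$.

For $0<|z|\le p_0$, let $p(z)$ be the smallest $p_i\ge|z|$, and put $t(z)=(\pi p(z)/c_0)^2$. By construction $\Upsilon(|z|)\le20\Upsilon(p(z))$, so that
\begin{equation}\label{tz}
z^2\le t(z)\le T/4,\qquad t(z)\,\tr(|z|)^2\le Cz^2 .
\end{equation}

\begin{lem}\label{avg}
There is $c_1\in(0,1]$ such that, for $b,\lambda\in\re$ and $\F_S$-measurable $z$, $t$ with $0<|z|\le p_0$ and $t(z)\le t\le T-S$,
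\[
\E_S\int_S^{S+t}|G(X_s+b)-G(X_s+b-z)-\lambda|\,ds\ge c_1t\,\tr(|z|).
\]
\end{lem}

\begin{proof}
We have $G(a)-G(a-z)=2\theta_0\sum_i\tr(p_i)\sin\frac z{2p_i}\cos\frac{a-z/2}{p_i}$. Let $p=p(z)$. Subtract $\lambda$, multiply by $\cos\frac{a-z/2}p$, and average over any interval of length $2\pi p$. The constant $\lambda$ and the terms with $p_i<p$ give zero. The term $p_i=p$ has modulus at least $0.47\,\theta_0\Upsilon(p)|z|$, and the terms with $p_i>p$ give at most $\theta_0\Upsilon(p)|z|/9$. So the average of $|G(a)-G(a-z)-\lambda|$ is at least $\theta_0\tr(|z|)/60$. We conclude by \eqref{occ}, in which the interval has length at least $2\pi p$.
\end{proof}

\begin{lem}\label{far}
Let $0<\delta\le p_0$ and $|\lambda|\le\tr(\delta)$. Let $dY=(G(Y)+\lambda+\xi)\,dW$, $Y_0=0$, with $\xi$ bounded and progressively measurable. Write $Z=X-Y$, $dZ=D\,dW$ and $\eta=\E|Z_T|/R(\delta)$. Then
\[
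\E\int_0^T\one_{\{|Z|<\delta\}}|D|\,ds\le C\tr(\delta)\sqrt\eta,\qquad
\E\int_0^{T/2}\one_{\{|Z|\ge\delta\}}\,ds\le C\eta+\frac C{\tr(\delta)}\,\E\int_0^T|\xi|\,ds .
\]
\end{lem}

\begin{proof}
Let $\Psi(0)=\Psi'(0)=0$ and $\Psi''(z)=\tr(|z|+\delta)^{-2}$. By \eqref{tr}, $|\Psi'|\le C/R(\delta)$, and It\^o's formula gives
\begin{equation}\label{Q}
\E\int_0^T\Psi''(Z)D^2\,ds\le C\eta .
\end{equation}
This implies the first bound. Since $|Z|$ is a submartingale, the expected time spent in $\{|Z|>p_0\}$ is at most $T\,\E|Z_T|/p_0\le C\eta$.

We cover the times $s\le T/2$ at which $\delta\le|Z_s|\le p_0$ by nonoverlapping intervals $[S,S+t(Z_S)]$. Each $S$ is the first such time from the end of the preceding interval on. By \eqref{tz}, their number is bounded and they lie in $[0,T]$. Consider one of them, and put $z=Z_S$, $t=t(z)$ and $Q=\E_S\int_S^{S+t}\Psi''(Z)D^2ds$. Let $\theta=(c_1/2)^4$, and let $S'$ be the minimum of $S+t$ and the first time after $S$ at which $|Z-z|=\theta|z|$.

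On $[S,S']$ we have $|Z|+\delta\le3|z|$, so $\E_S\int_S^{S'}D^2ds\le9\tr(|z|)^2Q$. By Chebyshev's inequality and \eqref{tz}, $\mathbb P(S'<S+t\,|\,\F_S)\le CQ/t$. The quantity $|G(X)-G(X-z)-\lambda|$ is always at most $2\tr(|z|)$. On $[S,S']$ it is at most $|D|+|\xi|+\theta^{1/4}\tr(|z|)$. Hence Lemma~\ref{avg} gives
\[
\frac{c_1}2\,t\le3\sqrt{tQ}+CQ+\frac1{\tr(\delta)}\,\E_S\int_S^{S+t}|\xi|\,ds .
\]
We apply Young's inequality, sum over the intervals, take expectations and use \eqref{Q}.
\end{proof}

\subsection{Proof of Theorem~\ref{low}}

\emph{Proof of (i).} For the data $(0,G)$ the discrete solution is constant in space. It equals $Y_{t_n}$, where $Y_0=0$ and $dY=G(Y_{t_n})\,dW$ on $[t_n,t_{n+1}]$. This is the setting of Lemma~\ref{far} with $\lambda=0$, $D_s=G(X_s)-G(Y_{t_n})$ and $\E|\xi_s|\le Cm$, where $m=\tr(\sqrt\tau)$.

Put $\tau'=c_1\tau/8$ and $z=c_0\sqrt{\tau'}/2$. Let $f(x)$ be the average of $|G(x+b)-G(x+b-z)|$ over $|b|\le z$, so that $f\le\tr(z)\le m$. Suppose that $[s,s+\tau']$ lies within one time step. Then \eqref{occ} and the triangle inequality for the distance $\min(|\cdot|,m)$ give
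\[
\frac1{\tau'}\,\E\int_s^{s+\tau'}\min(|D|,m)\,ds'\ge c\,\E f(X_s).
\]
We integrate over those $s\in[0,T/4]$. The excluded ones have measure at most $c_1T/8$, while $\E\int_0^{T/4}f(X_s)\,ds\ge c_1T\tr(z)/4$ by Lemma~\ref{avg}. Hence $\E\int_0^{T/2}\min(|D|,m)\,ds\ge cm$.

Now apply Lemma~\ref{far} with $\delta=B\sqrt\tau$, $B\ge1$. By \eqref{tr} it gives $c\le C(B\sqrt\eta+\eta+B^{-1/4})$. Fixing $B$ large, we obtain $\eta\ge c$, and so
\begin{equation}\label{sde}
\E|X_T-Y_T|\ge cR(\sqrt\tau).
\end{equation}
If $H_3$ holds, then $X$ exists by \cite{YW} and is the variational solution, which proves the first claim. Suppose that $H_3$ fails and that a sequence of approximations converges in probability in $L^1((0,T)\times\Lambda)$. Since $G$ is bounded and continuous, $Y$ then converges in $L^2(\Omega;C([0,T]))$ to a solution $X$. This contradicts \eqref{sde}, because $\inf_{\eps>0}R(\eps)>0$.

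\emph{Proof of (ii).} Let $k$ be the side of the cubes, $\delta=(4\pi)^{-4}k$ and $\lambda=\tr(\delta)\le\tr(k)/(4\pi)$. The coefficient
\[
\tilde g(x,a)=G(a)+\lambda\big(1+\cos(2\pi x_1/k)\big)
\]
satisfies $H_2$ and equals $G(a)$ at the cell centers. So $G$ and $\tilde g$ produce the same discrete solution. It suffices to prove that the solution $u$ with data $(0,\tilde g)$ satisfies $\E\|u(T)-X_T\|_1\ge cR(h)$.

By uniqueness, $u$ is obtained by reflections from the solution on one cell. Hence $Y=\int_\Lambda u$ is its mean on every cell, and $\|u-Y\|\le k\|\nabla u\|$. The process $Y$ is as in Lemma~\ref{far}, with $\xi=\int_\Lambda(G(u)-G(Y))$. Put $v^2=\E\int_0^T\|\nabla u\|^2ds$. It\^o's formula for $\|u-Y\|^2$ and \eqref{tr} give $v^2\le C\tr(k)^2(1+v^2)$, so $v\to0$ as $k\to0$. Again by \eqref{tr},
\[
\E\int_0^T|\xi|\,ds\le C\tr(k)(v^{1/4}+v)=o(\lambda).
\]
On $\{|Z|<\delta\}$ we have $|G(X)-G(Y)|\le\lambda/2$, hence $\lambda/2\le|D|+|\xi|$. Lemma~\ref{far} now gives $T/2\le C(\sqrt\eta+\eta)+o(1)$. Thus $\E|X_T-Y_T|\ge cR(\delta)\ge cR(h)$, the last step by concavity of $\rho$.

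\emph{Proof of (iii).} The term $R(\sqrt\tau)$ comes from (i). By \eqref{Rrho} it dominates $h^\gamma$ when $\tau\ge k^2$, so let $\tau\le k^2$. Take
\[
u_0(x)=x_1,\qquad g(a)=\lambda\big(1+\cos(2\pi a/k)\big),\qquad\lambda=k^\gamma/(2\pi).
\]
Then $(u_0,g)\in\mathcal D$, $g$ is $k^{-1/2}$-Lipschitz, and $g(u_K^0)=0$ for every $K$. Put $B=4|\log k|$, $t_*=B^{-2}$ and $\Lambda'=\{x\in\Lambda:|x_1-\frac12|<\frac14\}$. We show that, up to time $t_*$ and in $\Lambda'$, the scheme hardly moves whereas $u$ does.

Let $w^n=u_h^n-u_h^0$, so that $|g(u_K^n)|\le k^{-1/2}|w_K^n|$. For $|\theta|\le k^{-1/2}$ we have $\E|1+\theta W(\tau)|\le1+2\E|\theta W(\tau)|^4\le1+6\tau$. Therefore, cell by cell,
\[
\E|w^{n+1}|\le J\big((1+6\tau)\E|w^n|+\tau|A_hu_h^0|\big).
\]
Here $|A_hu_h^0|$ equals $1/k$ on the cells touching $\{x_1=0\}\cup\{x_1=1\}$ and vanishes elsewhere. Let $\phi\in X_h$ take the values of $\cosh(B(x_1-\frac12))/\sinh(B/2)$ at the cell centers. A direct computation gives $A_h\phi+2B^2\phi\ge|A_hu_h^0|$. By induction, $\E|w^n|\le(1+6\tau)^n(1-2B^2\tau)^{-n}\phi$. For $t_n\le2t_*$ this is at most $Ck$ on $\Lambda'$. Hence
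\[
\mathcal E:=\sup_{t\le t_*}\E\int_{\Lambda'}|u(t)-x_1|\,dx\le\err(u_0,g)+Ck .
\]

It remains to prove that $\mathcal E\ge c\lambda/B$, and we may assume that $\mathcal E$ is small. Let $\chi=\chi(x_1)\ge0$ be smooth, supported in $(\frac14,\frac34)$, with integral $1$. Put $\Gamma=(g(u),\chi)\in[0,2\lambda]$. A primitive of $g$ is $\lambda(a+O(k))$, so an integration by parts gives
\[
\E\int_0^{t_*}\big(g(u)\,\partial_1u,\chi\big)\,dt\ge\lambda t_*(1-C\mathcal E-Ck)\ge\lambda t_*/2 .
\]
The energy estimate for $u-e^{-tA}u_0$ gives $\E\int_0^{t_*}\|\nabla u\|^2dt\le Ct_*$. As $g^2\le2\lambda g$, the Cauchy--Schwarz inequality yields $\E\int_0^{t_*}\Gamma\,dt\ge c\lambda t_*$. Thus the random variable
\[
\int_0^{t_*}\Gamma\,dW=(u(t_*)-x_1,\chi)-\int_0^{t_*}(u-x_1,\chi'')\,dt
\]
has second moment at least $c\lambda^2t_*$ and fourth moment at most $C\lambda^4t_*^2$. Its first absolute moment is therefore at least $c\lambda\sqrt{t_*}$, and it is at most $C\mathcal E$. Since $\gamma<1$, we conclude that $\err(u_0,g)\ge ck^\gamma/|\log k|$.\qed

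\end{document}
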